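\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}

\title{Folded galleries and twisted filtrations of Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

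\begin{document}

\begin{abstract}
We give a short proof of Gobet's theorem that, for any Coxeter group and any biclosed set of reflections, the coefficients of a Kazhdan--Lusztig basis element in the twisted standard basis are graded multiplicities in a filtration of a Soergel bimodule. The proof consists of one divisibility statement, obtained by folding galleries, and one count of dimensions. The resulting basis of a Bott--Samelson bimodule also gives a direct proof of Gobet's inverse positivity theorem, which we extend to all initial sections of reflection orders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank, with set of reflections $\T$ and Hecke algebra $\HH$ over $\Z[v^{\pm1}]$. Besides its standard basis $\{T_w\}$, the algebra $\HH$ carries the two canonical bases $\{C_w\}$ and $\{C'_w\}$ of Kazhdan and Lusztig \cite{KL}. Soergel \cite{So} categorified $\HH$ by a category of graded bimodules, and Elias and Williamson \cite{EW} proved his conjecture that the indecomposable bimodule $B_w$ has class $C'_w$. The standard coefficients of $C'_w$ then count subquotients in a filtration of $B_w$, and are therefore nonnegative.

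In his thesis \cite{D1}, Dyer studied two stronger properties:
\[
C'_wT_y\in\sum_{x}\Z_{\ge0}[v^{\pm1}]\,T_x,
\qquad
T_x^{-1}T_y\in\sum_{w}\Z_{\ge0}[v^{\pm1}]\,C_w .
\]
Dyer and Lehrer \cite{DL} established them for finite Weyl groups, and Gobet \cite{Go} for all Coxeter groups. Gobet obtained the first one in a more general form. A biclosed set $A\subseteq\T$ determines a length function $\ell_A$, a basis $\{T_{x,A}\}$ of $\HH$ and bimodules $\Delta^A_x$, all recalled below. When $A$ is the inversion set of $y$, the basis consists of the elements $T_xT_y^{-1}$.

\begin{theorem}[Gobet]\label{thm:A}
Let $A\subseteq\T$ be biclosed and let $w\in W$. The subquotients of the support filtration of $B_w$ defined by $\ell_A$ are direct sums of shifts of the $\Delta_x^A$. If $C'_w=\sum_x h^A_{x,w}T_{x,A}$, then
\[
h^A_{x,w}=\sum_{i\in\Z}[B_w:\Delta^A_x(i)]_A\,v^{i+\ell_A(x)} .
\]
In particular $h^A_{x,w}\in\Z_{\ge0}[v^{\pm1}]$.
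\end{theorem}

\begin{theorem}[Gobet]\label{thm:B}
For all $x,y\in W$, both $T_x^{-1}T_y$ and $T_xT_y^{-1}$ lie in $\sum_w\Z_{\ge0}[v^{\pm1}]\,C_w$, and the corresponding Rouquier complexes are linear.
\end{theorem}

The purpose of this paper is to simplify the proofs. In \cite{Go}, Theorem~\ref{thm:A} is obtained by adapting Soergel's induction \cite[Proposition 5.7]{So}. One tensors with one $B_s$ at a time and reorders the filtration at each step. This requires Deodhar's property Z for twisted Bruhat orders and a knowledge of the extensions between standard bimodules.

We use no reordering, no extension groups and no property Z. We view the elements of a Bott--Samelson bimodule as functions on galleries. Folding shows that the leading value of such a function is divisible by an explicit product of linear forms (Lemma~\ref{lem:fold}). This bounds the Hilbert series of the bimodule from above, and by the binomial theorem the bound is attained. Every product therefore occurs as a leading value, which gives a triangular basis (Proposition~\ref{prop:basis}). The filtration and its multiplicities are read off from this basis. The only substantial results quoted are Soergel's categorification theorem and Soergel's conjecture, which relate $B_w$ to $C'_w$.

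The proof of Theorem~\ref{thm:B} in \cite{Go} rests on the linearity theorem \cite[Theorem 6.9]{EW}, a dual version of it, a twisted form of the formula of Libedinsky and Williamson \cite{LW}, and an induction on parities. We replace these by a single cancellation in the triangular basis (Proposition~\ref{prop:cancel}), and quote in addition only Soergel's Hom formula. With Rouquier's braid relations, a short further argument gives the following extension, which appears to be new.

\begin{theorem}\label{thm:C}
Let $A$ be an initial section of a reflection order and let $x\in W$. Then $T_{x,A}\in\sum_w\Z_{\ge0}[v^{\pm1}]\,C_w$, and the corresponding Rouquier complex is linear.
\end{theorem}

For arbitrary biclosed sets these statements are conjectures of Dyer and Gobet \cite[Section 6]{Go}, which we do not prove in that generality.

Several ideas below come from earlier work. The closest is that of H\"arterich \cite{Ha}, developed further by Shchigolev \cite{Sh1,Sh2}. For Weyl groups and the ordinary Bruhat order, H\"arterich described the equivariant cohomology of Bott--Samelson varieties by congruences on galleries and constructed triangular bases. Lemma~\ref{lem:fold} is a twisted form of the easy direction of such a description. The statistic $\delta$ below is a twisted form of Deodhar's defect \cite{De}. Forcing bounds on Hilbert series to be equalities is a familiar device. It is combined in \cite{OA} with localization to dihedral subgroups to prove the freeness of related modules attached to reflection orders. Lemma~\ref{lem:min} is a variant of \cite[Lemma 6.11]{EW}. The wall-crossing in Subsection~\ref{sub:initial} lifts to complexes a recursion underlying Dyer's work \cite{D2}. Triangles of Rouquier complexes are used for a different positivity problem in \cite{GXZ}.

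\section{Twisted Bruhat orders}

\subsection{Biclosed sets}
Let $\Phi$ be the root system of the geometric representation of $W$, and let $\beta_t$ be the positive root of $t\in\T$. Put $N(x)=\{t\in\T:\ell(tx)<\ell(x)\}$, so that $t\in N(x^{-1})$ if and only if $x\beta_t<0$.

A set $A\subseteq\T$ is \emph{closed} if $r\in A$ whenever $\beta_r$ is a positive linear combination of $\beta_t$ and $\beta_{t'}$ with $t,t'\in A$. It is \emph{biclosed} if $A$ and $\T\setminus A$ are closed. Fix a biclosed set $A$ and put
\[
P_A=\{\beta_t:t\notin A\}\cup\{-\beta_t:t\in A\},
\qquad\text{so that}\qquad \Phi=P_A\sqcup-P_A .
\]
A root that is a positive combination of two elements of $P_A$ belongs to $P_A$. Otherwise three elements of $P_A$ would satisfy a linear relation with positive coefficients. Exactly two of them would have the same sign, contradicting the closedness of $A$ or of $\T\setminus A$.

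\subsection{The twisted length}
Define
\[
\ell_A(x)=\ell(x)-2\,|N(x^{-1})\cap A|
=\tfrac12\sum_{\rho\in P_A}(\sgn\rho-\sgn x\rho).
\]
The \emph{twisted Bruhat order} $\le_A$ is the partial order generated by the relations $xt<_Ax$ for $t\in\T$ with $\ell_A(xt)<\ell_A(x)$. We need one fact about it. It is due to Edgar \cite{Ed}, and we include a proof.

\begin{lemma}\label{lem:edgar}
Let $x\in W$ and $t\in\T$, and let $\beta$ be the root of $t$ lying in $P_A$. Then $\ell_A(xt)-\ell_A(x)$ is nonzero and has the sign of $x\beta$. In particular, if $xt<_Ax$ and $s\in S$ satisfies $x^{-1}sx\ne t$, then $sxt<_Asx$.
\end{lemma}

\begin{proof}
Exchanging $x$ and $xt$ if necessary, assume $x\beta>0$. With $D=\{\rho\in\Phi:x\rho>0>xt\rho\}$, a finite set, we have
\[
\ell_A(xt)-\ell_A(x)=|D\cap P_A|-|D\setminus P_A| .
\]
The involution $\rho\mapsto\rho'=-t\rho$ preserves $D$ and fixes $\beta\in D\cap P_A$. For $\rho\in D$ the sum $\rho+\rho'$ is a multiple of $\beta$, and applying $x$ shows that it is a positive multiple. So $\rho$ and $\rho'$ cannot both lie in $-P_A$. Thus the involution embeds $D\setminus P_A$ in $(D\cap P_A)\setminus\{\beta\}$, and the difference is positive. The last assertion holds because $s$ changes the sign of no root other than $\pm\beta_s$.
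\end{proof}

\section{Mikado braids and bases of the Hecke algebra}

\subsection{Canonical bases}
We normalize $\HH$ by $T_s^2=(v^{-2}-1)T_s+v^{-2}$ and put $H_w=v^{\ell(w)}T_w$. The bar involution is the ring automorphism with $v\mapsto v^{-1}$ and $H_s\mapsto H_s^{-1}$. The elements $C'_w$ and $C_w$ are the unique bar-invariant elements of
\[
H_w+\sum_{z<w}v\Z[v]H_z
\qquad\text{and}\qquad
H_w+\sum_{z<w}v^{-1}\Z[v^{-1}]H_z
\]
respectively \cite{KL}. For example, $C'_s=H_s+v=H_s^{-1}+v^{-1}$. The ring automorphism $\kappa$ with $\kappa(v)=-v^{-1}$ and $\kappa(H_s)=H_s$ commutes with the bar involution, so $\kappa(C'_w)=C_w$.

\subsection{Twisted standard bases}
Let $\bs$, for $s\in S$, be the generators of the Artin--Tits group of $W$. Following Dyer \cite{D3}, lift a reduced expression $x=s_n\cdots s_1$ to the \emph{Mikado braid}
\[
x_A=\bs_n^{\varepsilon_n}\cdots\bs_1^{\varepsilon_1},
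\qquad
\varepsilon_i=\begin{cases}-1&\text{if }s_1\cdots s_i\cdots s_1\in A,\\ \phantom{-}1&\text{otherwise.}\end{cases}
\]
This braid does not depend on the reduced expression. Indeed, the roots attached to the letters of a braid move lie in a plane in angular order, and the move reverses that order. As $A$ is biclosed, their exponents change sign at most once. The move therefore becomes a rearranged braid relation, such as $\bs\bt\bs^{-1}=\bt^{-1}\bs\bt$.

The exponent sum of $x_A$ is $\ell_A(x)$. Adding a letter to a reduced expression of the shorter of $x$ and $sx$, we get for all $x\in W$ and $s\in S$
\begin{equation}\label{eq:braid}
(sx)_A=\bs^{\varepsilon}x_A,\qquad \varepsilon=\ell_A(sx)-\ell_A(x)\in\{\pm1\}.
\end{equation}
Let $T_{x,A}$ be the image of $x_A$ under $\bs\mapsto T_s$, and put $H_{x,A}=v^{\ell_A(x)}T_{x,A}$. These elements form a basis of $\HH$, since $H_{x,A}\in H_x+\sum_{z<x}\Z[v^{\pm1}]H_z$. From \eqref{eq:braid} and $C'_s=H_s^{\varepsilon}+v^{\varepsilon}$ we obtain
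\begin{equation}\label{eq:mult}
C'_sH_{x,A}=H_{sx,A}+v^{\ell_A(sx)-\ell_A(x)}H_{x,A}.
\end{equation}

\section{Galleries and twisted filtrations}

\subsection{Soergel bimodules}
Let $V$ be a real reflection faithful representation of $W$. This means that $V$ is faithful and that the elements whose fixed space is a hyperplane are exactly the reflections. Let $R$ be the ring of polynomial functions on $V$, with $V^*$ in degree $2$, and let $\alpha_t\in V^*$ be an equation of the hyperplane fixed by $t\in\T$. Then $\alpha_t$ divides $f-t(f)$ for all $f\in R$, and $R=R^t\oplus\alpha_tR^t$. The $\alpha_t$ are pairwise coprime, because an element of even length that fixes a hyperplane is trivial.

Shifts are given by $M(k)_j=M_{j+k}$, morphisms have degree zero, and juxtaposition denotes $\otimes_R$. Put $B_s=R\otimes_{R^s}R(1)$. The products of the $B_s$ are the \emph{Bott--Samelson bimodules}, and $\B$ is the category of direct summands of finite sums of their shifts. We quote two theorems.

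\begin{itemize}
\item[(S1)] (Soergel \cite{So}.) The category $\B$ is Krull--Schmidt. Its indecomposable objects are the $B_w(k)$, where $B_w$ is the unique indecomposable summand of the Bott--Samelson bimodule of a reduced word for $w$ that does not occur, up to shift, for a shorter word. There is a ring isomorphism $\ch$ from the split Grothendieck ring of $\B$ to $\HH$ with $\ch B_s=C'_s$ and $\ch R(1)=v$.
\item[(S2)] (Elias--Williamson \cite{EW}.) We have $\ch B_w=C'_w$.
\end{itemize}
Wherever (S2) is used, $V$ is understood to be a representation to which it applies, such as that of \cite[Section 3.1]{EW}.

Let $R_x$ be the left module $R$ with right action twisted by $x$, so that $f\cdot1=1\cdot x^{-1}(f)$. Put $\Delta^A_x=R_x(-\ell_A(x))$. Every nonzero element of $R_x$ has support $\Gr(x)=\{(x\lambda,\lambda):\lambda\in V\}$ in $V\times V$. For a bimodule $B$, let $\Gamma^A_{\ge j}B$ consist of the elements supported in the union of the $\Gr(x)$ with $\ell_A(x)\ge j$, and put
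\[
\gr^A_jB=\Gamma^A_{\ge j}B\,/\,\Gamma^A_{\ge j+1}B .
\]
These functors are additive and commute with shifts. By (S2), Theorem~\ref{thm:A} is the case $B=B_w$ of the following result.

\begin{theorem}\label{thm:filt}
For $B\in\B$, the filtration $\Gamma^A_{\ge j}B$ is finite, and $\gr_j^AB$ is a finite direct sum of bimodules $\Delta^A_x(i)$ with $\ell_A(x)=j$. Their multiplicities $[B:\Delta^A_x(i)]_A$ satisfy
\begin{equation}\label{eq:char}
\ch B=\sum_{x,i}[B:\Delta_x^A(i)]_A\,v^iH_{x,A}.
\end{equation}
\end{theorem}

\subsection{Folding}
Fix a word $s_1,\dots,s_n$ in $S$, not necessarily reduced, and let
\[
B=B_{s_n}\cdots B_{s_1}=R\otimes_{R^{s_n}}\cdots\otimes_{R^{s_1}}R\,(n).
\]
A \emph{gallery} is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ in $W$ with $\gamma_0=e$ and $\gamma_i\in\{\gamma_{i-1},s_i\gamma_{i-1}\}$. Step $i$ is a \emph{stammer} if $\gamma_i=\gamma_{i-1}$. It is \emph{high} if $s_i\gamma_i<_A\gamma_i$, and \emph{low} otherwise. Its reflection is $t_i=\gamma_i^{-1}s_i\gamma_i=\gamma_{i-1}^{-1}s_i\gamma_{i-1}$. Let $d(\gamma)$ be the number of high steps, and put
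\[
p_\gamma=\prod_{i\text{ high}}\alpha_{t_i}.
\]
We write $\gamma'\le\gamma$ if $\gamma_i'\le_A\gamma_i$ for every $i$.

An element $b\in B$ defines an $R$-valued function on galleries, by
\[
(f_n\otimes\cdots\otimes f_0)(\gamma)=\prod_{i=0}^n\gamma_i^{-1}(f_i).
\]
This is well defined because $\gamma_i^{-1}$ and $\gamma_{i-1}^{-1}$ agree on $R^{s_i}$. Evaluation raises degrees by $n$ and satisfies
\begin{equation}\label{eq:action}
(fbg)(\gamma)=\gamma_n^{-1}(f)\,b(\gamma)\,g\qquad(f,g\in R).
\end{equation}
The function determines $b$. To see this, write $b=1\otimes b_1+\alpha_{s_n}\otimes b_2$. Its values on the two continuations of a gallery $\gamma$ for $s_1,\dots,s_{n-1}$ are $b_1(\gamma)\pm\gamma_{n-1}^{-1}(\alpha_{s_n})\,b_2(\gamma)$, and we conclude by induction on $n$.

\begin{lemma}\label{lem:fold}
If $b\in B$ vanishes on all galleries $\gamma'<\gamma$, then $p_\gamma$ divides $b(\gamma)$.
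\end{lemma}

\begin{proof}
Fix $t\in\T$. Cut $\{0,\dots,n\}$ into intervals by starting a new one at each step $i$ with $t_i=t$. Let $I_1,\dots,I_m$ be those intervals that start at a high step. Since the $\alpha_t$ are pairwise coprime, it suffices to prove that $\alpha_t^m$ divides $b(\gamma)$.

We have $\gamma_it<_A\gamma_i$ for all $i\in I_j$. At the first index of $I_j$ this is the definition of a high step. It persists through $I_j$ by Lemma~\ref{lem:edgar}, since $t_i\neq t$ at the other indices.

For $J\subseteq\{1,\dots,m\}$, define $\gamma^J$ by replacing $\gamma_i$ with $\gamma_it$ for all $i\in\bigcup_{j\in J}I_j$. This is again a gallery. The condition is clear inside an interval. At a step $i$ where a new interval starts, the elements $\gamma_{i-1}$, $\gamma_{i-1}t$, $\gamma_i$, $\gamma_it$ all lie in $\{\gamma_{i-1},s_i\gamma_{i-1}\}$. Moreover $\gamma^J<\gamma$ if $J\ne\emptyset$.

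For a pure tensor $c=f_n\otimes\cdots\otimes f_0$, write $c(\gamma)=g\,g_1\cdots g_m$, where $g_j=\prod_{i\in I_j}\gamma_i^{-1}(f_i)$ and $g$ collects the remaining factors. Passing to $\gamma^J$ replaces $g_j$ with $t(g_j)$ for $j\in J$. Hence
\[
\sum_J(-1)^{|J|}c(\gamma^J)=g\prod_{j=1}^m\bigl(g_j-t(g_j)\bigr)\in\alpha_t^mR .
\]
By linearity the alternating sum lies in $\alpha_t^mR$ for every $c\in B$. For $c=b$ it equals $b(\gamma)$.
\end{proof}

\subsection{A triangular basis}
For an upward closed set $U$ of galleries, let $B_U$ be the set of elements of $B$ that vanish outside $U$.

\begin{proposition}\label{prop:basis}
There are elements $b_\gamma\in B$, homogeneous of degree $2d(\gamma)-n$, such that $b_\gamma(\gamma)=p_\gamma$ and $b_\gamma(\gamma')=0$ unless $\gamma'\ge\gamma$. For every upward closed set $U$, the $b_\gamma$ with $\gamma\in U$ form a basis of the right $R$-module $B_U$.
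\end{proposition}

\begin{proof}
List the galleries in any order refining $\le$, and filter $B$ by the submodules of elements vanishing on the initial segments of the list. By Lemma~\ref{lem:fold}, evaluation at $\gamma$ embeds the subquotient indexed by $\gamma$ in $p_\gamma R(n)$. For the Hilbert series $\Hilb M=\sum_j(\dim M_j)q^j$, this gives the coefficientwise inequality
\[
\Hilb B\le\sum_\gamma q^{2d(\gamma)-n}\Hilb R=(q+q^{-1})^n\Hilb R .
\]
The equality on the right holds because at each step exactly one of the two choices is high. But $\Hilb B=(q+q^{-1})^n\Hilb R$, since $R=R^s\oplus\alpha_sR^s$ for all $s$. So all the embeddings are isomorphisms, whatever list was chosen.

Given $\gamma$, choose a list that ends with the set $\{\gamma':\gamma'\ge\gamma\}$, and let $b_\gamma$ be a homogeneous lift of $p_\gamma$. It has the required values. These values show that, for every list, $b_\gamma$ represents a basis of the subquotient indexed by $\gamma$. A list that ends with $U$ gives the last assertion.
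\end{proof}

\subsection{Proof of the multiplicity formula}

\begin{proof}[Proof of Theorem~\ref{thm:filt}]
First let $B=B_{s_n}\cdots B_{s_1}$. By \eqref{eq:action}, evaluation embeds $B$ in a bimodule isomorphic to $\bigoplus_\gamma R_{\gamma_n}(n)$. No $\Gr(x)$ lies in the union of the countably many other graphs. Therefore $\Gamma^A_{\ge j}B=B_U$ for the upward closed set $U=\{\gamma:\ell_A(\gamma_n)\ge j\}$. So the filtration is finite, and the classes of the $b_\gamma$ with $\ell_A(\gamma_n)=j$ form a right $R$-basis of $\gr_j^AB$.

Take such a gallery $\gamma$ and put $x=\gamma_n$. Every $\gamma'\ge\gamma$ ends at $x$ or at an element of larger twisted length. By \eqref{eq:action},
\[
fb_\gamma-b_\gamma\,x^{-1}(f)\in\Gamma^A_{\ge j+1}B\qquad(f\in R).
\]
The class of $b_\gamma$ thus spans a copy of $R_x(n-2d(\gamma))$, and
\begin{equation}\label{eq:layers}
\gr_j^AB\cong\bigoplus_{\ell_A(\gamma_n)=j}\Delta^A_{\gamma_n}(\delta(\gamma)),
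\qquad \delta(\gamma)=n-2d(\gamma)+\ell_A(\gamma_n).
\end{equation}
Step $i$ contributes $1$ to $n-2d(\gamma)$ if it is low and $-1$ if it is high. It contributes $\ell_A(\gamma_i)-\ell_A(\gamma_{i-1})$ to $\ell_A(\gamma_n)$. The two contributions cancel unless the step is a stammer, so
\begin{equation}\label{eq:defect}
\delta(\gamma)=\#\{\text{low stammers}\}-\#\{\text{high stammers}\}.
\end{equation}
Expanding by \eqref{eq:mult} now gives $C'_{s_n}\cdots C'_{s_1}=\sum_\gamma v^{\delta(\gamma)}H_{\gamma_n,A}$, which is \eqref{eq:char} for $B$.

The first assertion of the theorem passes to shifts, sums and summands. Indeed $\gr_j^A$ is additive, the $\Delta_x^A(i)$ are indecomposable and pairwise nonisomorphic, and finitely generated graded bimodules have the Krull--Schmidt property. Both sides of \eqref{eq:char} are then $\Z[v^{\pm1}]$-linear functions on the split Grothendieck group of $\B$. They agree on the Bott--Samelson classes, which span this group by (S1).
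\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{remark}
The galleries ending in a given upward closed subset of $(W,\le_A)$ form an upward closed set. So the same basis is adapted to the support filtration defined by any linear extension of $\le_A$, and the multiplicities are the same.
\end{remark}

\section{Linear Rouquier complexes and inverse positivity}

In this section all galleries and filtrations are taken for $A=\emptyset$. We use one further fact, which follows from (S2) and Soergel's Hom formula \cite[Theorem 5.15]{So}.
\begin{itemize}
\item[(S3)] If a nonzero morphism $B_z(k)\to B_u(k')$ is not an isomorphism, then $k'>k$.
\end{itemize}

\subsection{A criterion for linearity}
Consider the complexes
\[
F_s=\bigl[B_s\to R(1)\bigr],\qquad E_s=\bigl[R(-1)\to B_s\bigr],
\]
with $B_s$ in degree $0$. Their differentials are $f\otimes g\mapsto fg$ and $1\mapsto\frac12(\alpha_s\otimes1+1\otimes\alpha_s)$. For a word $\omega$ in the letters $\bs^{\pm1}$, the \emph{Rouquier complex} $F_\omega$ is the product obtained by substituting $F_s$ for $\bs$ and $E_s$ for $\bs^{-1}$. Its Euler characteristic $\chi(F_\omega)\in\HH$ is the corresponding product of the $H_s^{\pm1}$.

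A bounded complex over $\B$ is homotopy equivalent to a \emph{minimal} one, unique up to isomorphism, whose differential has no invertible component between indecomposable summands \cite[Section 6.1]{EW}. The complex is \emph{linear} if for all $i$ the degree $i$ term of its minimal complex has the form $\bigoplus_zB_z(i)^{\oplus m_{z,i}}$. If $F_\omega$ is linear, then $\chi(F_\omega)=\sum m_{z,i}(-v)^iC'_z$. Applying $\kappa$, which fixes $\chi(F_\omega)$, we get
\begin{equation}\label{eq:pos}
\chi(F_\omega)=\sum_{z,i}m_{z,i}\,v^{-i}C_z .
\end{equation}
So in Theorems~\ref{thm:B} and~\ref{thm:C} it is enough to prove linearity.

Define an additive functor from $\B$ to graded vector spaces by
\[
\Psi(B)=\bigoplus_j\bigl(\gr_j^\emptyset B\otimes_R\R\bigr)(j).
\]
Each subquotient $\Delta_z^\emptyset(k)$ contributes one copy of $\R(k)$. By Theorem~\ref{thm:A} and the definition of $C'_z$, the space $\Psi(B_z)$ is the sum of $\R$ and of copies of $\R(k)$ with $k>0$. Call a bounded complex $X$ \emph{admissible} if, for every $i$, the cohomology $\mathrm H^i(\Psi X)$ is a sum of copies of $\R(k)$ with $k\ge i$. This property is invariant under homotopy equivalence.

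\begin{lemma}\label{lem:min}
If $X$ is minimal and admissible, then every summand $B_z(k)$ of $X^i$ satisfies $k\ge i$.
\end{lemma}

\begin{proof}
Suppose that $k<i$ for some summand, and take $i$ as small as possible. By (S3), every nonzero component of the differential strictly increases the shift. No nonzero component arrives at $B_z(k)$, since its source would be a counterexample in degree $i-1$. Those leaving $B_z(k)$ have targets $B_u(k')$ with $k'>k$, and $\Psi(B_u(k'))$ contains no copy of $\R(k)$. So the line $\R(k)\subseteq\Psi(B_z(k))$ survives in $\mathrm H^i(\Psi X)$, a contradiction.
\end{proof}

We use two standard symmetries of $\B$. One is $B\mapsto B^{\op}$, which exchanges the left and right actions. The other is the contravariant functor $B\mapsto B^\vee$, the graded dual of $B$ as a right $R$-module. Both reverse tensor products and fix $B_s$ up to isomorphism. Hence
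\[
B_z(k)^{\op}\cong B_{z^{-1}}(k),\qquad B_z(k)^\vee\cong B_{z^{-1}}(-k).
\]
The first fixes $F_s$ and $E_s$. The second exchanges them, because $\Hom(R(-1),B_s)$ and $\Hom(B_s,R(1))$ are one-dimensional. Thus $F_\omega^{\op}$ is the complex of the reversed word, $F_\omega^\vee\cong F_{\omega^{-1}}$, and $(F_\omega^\vee)^{\op}\cong F_{\bar\omega}$, where $\bar\omega$ is $\omega$ with all exponents negated.

\begin{lemma}\label{lem:crit}
If $F_\omega$ is admissible, and so is $F_{\omega^{-1}}$ or $F_{\bar\omega}$, then $F_\omega$ is linear.
\end{lemma}

\begin{proof}
Let $X$ be the minimal complex of $F_\omega$ and let $B_z(k)$ be a summand of $X^i$. Lemma~\ref{lem:min} gives $k\ge i$. Applied to the minimal complex $X^\vee$ or $(X^\vee)^{\op}$, it gives $-k\ge-i$.
\end{proof}

\subsection{Cancellation along galleries}

\begin{proposition}\label{prop:cancel}
If $s_m\cdots s_1$ is reduced and $s_{m+1},\dots,s_n\in S$ are arbitrary, then $X=E_{s_n}\cdots E_{s_{m+1}}F_{s_m}\cdots F_{s_1}$ is admissible.
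\end{proposition}

\begin{proof}
The terms of $X$ are sums of bimodules $X_J$, where $J\subseteq\{1,\dots,n\}$ is the set of factors in which $R(\pm1)$ is chosen instead of $B_{s_i}$. Put $k_J=|J\cap[1,m]|-|J\cap[m+1,n]|$. Then $X_J$ lies in cohomological degree $k_J$. It is the Bott--Samelson bimodule of the word with the letters in $J$ deleted, shifted by $k_J$.

Identify the galleries of this shorter word with the galleries of the whole word that stammer at every $i\in J$. This respects the order. Extending by zero, we regard the elements of $X_J$ as functions on all galleries. The differential then acts on each value separately. For $i\notin J$, up to sign:
\begin{itemize}
\item if $i\le m$, the component $X_J\to X_{J\cup\{i\}}$ keeps the values at the galleries that stammer at $i$ and discards the others;
\item if $i>m$, the component $X_{J\cup\{i\}}\to X_J$ multiplies the value at $\gamma$ by $a_i=\gamma_i^{-1}(\alpha_{s_i})$, a nonzero scalar multiple of $\alpha_{t_i}$.
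\end{itemize}

List the galleries in an order refining $\le$ along which $\ell(\gamma_n)$ weakly increases. Vanishing on the initial segments of the list defines a filtration of $X$ by subcomplexes, which refines the support filtration. By Proposition~\ref{prop:basis}, the subquotient $K_\gamma$ indexed by $\gamma$ is a complex of free right $R$-modules. It has one summand for each set $J$ of stammers of $\gamma$, namely the ideal generated by the product of the $\alpha_{t_i}$ over the high steps $i\notin J$. Up to shift, $K_\gamma$ is therefore the tensor product, over the stammers $i$ of $\gamma$, of the following two-term complexes:
\[
\begin{array}{c|cc}
 & i\text{ low} & i\text{ high}\\ \hline
i\le m & R\xrightarrow{\ 1\ }R & a_iR\hookrightarrow R\\
i>m & R\xrightarrow{\ a_i\ }R & R\xrightarrow{\ a_i\ }a_iR
\end{array}
\]
Here $a_i=\gamma_i^{-1}(\alpha_{s_i})$ for all $i$. The two diagonal entries are contractible. If $\gamma$ stammers at some $i\le m$, then its first stammer is low, because $s_m\cdots s_1$ is reduced. Hence $K_\gamma$ is contractible unless all stammers of $\gamma$ are low.

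In that remaining case, \eqref{eq:layers} and \eqref{eq:defect} show that the summand indexed by $J$, which lies in degree $k_J$, is $\Delta^\emptyset_{\gamma_n}(k)$ with $k\ge k_J$. All the modules involved are free, so the filtration induces one of $\Psi X$ with subquotients $(K_\gamma\otimes_R\R)(\ell(\gamma_n))$. Each of these is acyclic or contains in degree $i$ only copies of $\R(k)$ with $k\ge i$. The long exact sequences in cohomology finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\bx$ and $\by$ be positive words lifting reduced expressions of $x$ and $y$. Proposition~\ref{prop:cancel} applies both to $\omega=\bx^{-1}\by$ and to $\omega^{-1}=\by^{-1}\bx$. So $F_\omega$ is linear by Lemma~\ref{lem:crit}. The words of the form $\bx\by^{-1}$ are the reverses of such words, and $\op$ preserves linearity. The Euler characteristics are $H_x^{-1}H_y$ and $H_xH_y^{-1}$, so \eqref{eq:pos} gives the positivity.
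\end{proof}

\subsection{The conjectures of Dyer and Gobet}\label{sub:initial}
A \emph{reflection order} is a total order $\prec$ on $\T$ in which $r$ lies between $t$ and $t'$ whenever $\beta_r$ is a positive combination of $\beta_t$ and $\beta_{t'}$ \cite{D2}. Its \emph{initial sections} are its downward closed subsets. They are biclosed, and their complements are initial sections of the opposite order. We now use Rouquier's theorem \cite{Ro} that, up to homotopy equivalence, $F_\omega$ depends only on the braid represented by $\omega$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Negating the exponents of $x_A$ gives $x_{\T\setminus A}$. By Lemma~\ref{lem:crit} and \eqref{eq:pos}, it suffices to show that $F_{x_A}$ is admissible for all $x$ and all initial sections $A$. We use induction on $\ell(x)$, and then on $|A\cap N(x^{-1})|$. If this intersection is empty, Proposition~\ref{prop:cancel} applies with $m=n$.

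Otherwise let $t$ be its largest element, and put $A_-=\{r:r\prec t\}$ and $A_+=A_-\cup\{t\}$. Then $x_A=x_{A_+}$. The sets $P_{A_-}$ and $P_{A_+}$ differ only in that the first contains $\beta_t$ and the second $-\beta_t$. Let $\rho$ lie in their intersection. The root $t\rho=\rho+c\beta_t$ lies in $P_{A_-}$ if $c\ge0$ and in $P_{A_+}$ if $c\le0$. It is not $\pm\beta_t$, so it lies in both. Consequently $tP_{A_-}=P_{A_+}$.

Split a reduced expression as $x=usw$, where $s\in S$ and $w^{-1}sw=t$. There are signed words $\sigma$ and $\tau$ lifting $u$ and $w$ such that
\[
x_{A_+}=\sigma\bs^{-1}\tau,\qquad x_{A_-}=\sigma\bs\tau,\qquad w_{A_-}=\tau .
\]
We claim that $(xt)_{A_-}=\sigma\tau$. By Lemma~\ref{lem:edgar}, the exponent in \eqref{eq:braid} for multiplying $z$ by $s'\in S$ is $1$ exactly when $z^{-1}\beta_{s'}\in P_A$. Let $s'$ be a letter of $u$, and let $u'$ be the part of $u$ to its right. Its exponent in $\sigma$ is $1$ exactly when $(u'wt)^{-1}\beta_{s'}\in P_{A_+}$, that is, when $(u'w)^{-1}\beta_{s'}\in P_{A_-}$. This is the exponent that \eqref{eq:braid} prescribes when $(uw)_{A_-}$ is built from $w_{A_-}$. Since $uw=xt$, the claim follows.

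Put $Y=F_{\sigma\tau}$ and $Z=F_\sigma B_sF_\tau$. The definitions of $F_s$ and $E_s$ give distinguished triangles
\[
F_{x_{A_-}}\to Z\to Y(1)\xrightarrow{+1},
\qquad
Z\to F_{x_A}\to Y(-1)[1]\xrightarrow{+1}.
\]
By induction $F_{x_{A_-}}$ is admissible, and so is $Y$, because $\ell(xt)<\ell(x)$. Then $Y(1)$ and $Y(-1)[1]$ are admissible as well. The long exact sequences for $\Psi$ show that $Z$ is admissible, and then that $F_{x_A}$ is.
\end{proof}

\begin{remark}
Choose a basis $\phi_1,\dots,\phi_r$ of the linear forms on the span of $\Phi$, and let $h$ be the height function. Comparing the vectors $(\phi_i(\beta_t)/h(\beta_t))_i$ lexicographically defines a reflection order. The reflections whose vector is lexicographically negative form an initial section. The sets obtained in this way are the \emph{weakly separable} sets. They include the half-space example of \cite[Section 3]{Go}, which yields a Mikado braid not covered by Theorem~\ref{thm:B}. In rank three every biclosed set is weakly separable \cite[Theorem 1.1]{BDHMMS}, so there Theorem~\ref{thm:C} applies to all biclosed sets.
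\end{remark}

\begin{thebibliography}{99}

\bibitem{BDHMMS} G.~Barkley, C.~Defant, P.~Hersh, J.~McCammond, T.~McConville and D.~E.~Speyer, \emph{Extended weak order in all rank three Coxeter groups}, arXiv:2610.38849.

\bibitem{De} V.~Deodhar, \emph{A combinatorial setting for questions in Kazhdan--Lusztig theory}, Geom. Dedicata \textbf{36} (1990), 95--119.

\bibitem{D1} M.~Dyer, \emph{Hecke algebras and reflections in Coxeter groups}, Ph.D. thesis, University of Sydney, 1987.

\bibitem{D2} M.~Dyer, \emph{Hecke algebras and shellings of Bruhat intervals}, Compositio Math. \textbf{89} (1993), 91--115.

\bibitem{D3} M.~Dyer, \emph{Modules for the dual nil Hecke ring}, preprint.

\bibitem{DL} M.~Dyer and G.~Lehrer, \emph{On positivity in Hecke algebras}, Geom. Dedicata \textbf{35} (1990), 115--125.

\bibitem{Ed} T.~Edgar, \emph{Sets of reflections defining twisted Bruhat orders}, J. Algebraic Combin. \textbf{26} (2007), 357--362.

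\bibitem{EW} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. \textbf{180} (2014), 1089--1136.

\bibitem{GXZ} K.~Gan, X.~Xie and Q.~Zhou, \emph{Relative Rouquier linearity and inverse hybrid Kazhdan--Lusztig positivity}, arXiv:2611.00882.

\bibitem{Go} T.~Gobet, \emph{Twisted filtrations of Soergel bimodules and linear Rouquier complexes}, arXiv:1601.00339; published as \emph{Twisted filtrations of Soergel bimodules and linear Mikado braids}, J. Algebra \textbf{484} (2017), 275--309.

\bibitem{Ha} M.~H\"arterich, \emph{The $T$-equivariant cohomology of Bott--Samelson varieties}, arXiv:math/0412337.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem{LW} N.~Libedinsky and G.~Williamson, \emph{Standard objects in 2-braid groups}, Proc. Lond. Math. Soc. \textbf{109} (2014), 1264--1280.

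\bibitem{OA} OpenAI, \emph{Combinatorial invariance of Kazhdan--Lusztig polynomials}, preprint, 2026, github.com/openai/math.

\bibitem{Ro} R.~Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. \textbf{406} (2006), 137--167.

\bibitem{Sh1} V.~Shchigolev, \emph{Bases of $T$-equivariant cohomology of Bott--Samelson varieties}, arXiv:1601.07146.

\bibitem{Sh2} V.~Shchigolev, \emph{Homomorphisms between Bott--Samelson bimodules corresponding to sequences of reflections}, arXiv:2601.16742.

\bibitem{So} W.~Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu \textbf{6} (2007), 501--525.

\end{thebibliography}

\end{document}
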